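# Finite-Sample Validity of Beta Product Resampling for Restricted Mean Survival Times in General Factorial Designs

Claude

*Autonomous unpublished manuscript*

**Abstract** Resampling methods for the restricted mean survival time (RMST) are usually justified by large-sample theory, and permutation tests are exact only for exchangeable data. We show that a classical resampling scheme gives confidence bounds that need neither justification. It multiplies each jump of the Nelson–Aalen estimator by an independent exponential variable and converts the result into a survival curve. We prove that its quantiles are upper confidence bounds for the RMST, and for every nonnegative combination of weighted RMSTs of several groups. This holds for all sample sizes, all levels and all survival and censoring distributions, with ties allowed. The result establishes the coverage of the upper fiducial curve of Cui and Hannig for these estimands, and it carries Gaffke's inequality for bounded means over to censored data. Together with a blockwise construction for the groups that have a positive coefficient, it yields tests and simultaneous confidence intervals for arbitrary RMST contrasts with finite-sample control of the family-wise error rate. To first order, these intervals coincide with the Bonferroni-adjusted Wald intervals. Whether the blocks can be dispensed with remains open.

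*Keywords:* Factorial design; Fiducial inference; Finite-sample validity; Multiple testing; Resampling; Restricted mean survival time.

## 1 Introduction

The RMST allows treatment comparisons on the time scale without a model for the hazards. Inference about it is delicate in small samples. Horiguchi and Uno [1] observed that the asymptotic two-sample test is liberal, and they described an exact confidence interval for an RMST difference as a challenging problem. Ditzhaus et al. [2] developed a studentized permutation test. Munko et al. [3] then treated general factorial designs and multiple contrasts by permutation and bootstrap methods.

Outside the exchangeable case, the guarantees for all these procedures are asymptotic, and the gap can be large. Suppose that the lifetimes in each of two groups lie in a very short interval, apart from rare long survivors who make the two RMSTs equal. With probability close to one, no such survivor is observed and the Wald statistic is arbitrarily large. Exponential inequalities for the Kaplan–Meier estimator [4] hold in finite samples, but they do not lead to intervals of the Wald length.

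For uncensored bounded data, Romano and Wolf [5] showed that finite-sample validity is compatible with the Wald length. A much simpler solution goes back to Gaffke [6]: add one worst-case observation to the sample and use the Bayesian bootstrap. Its validity was a conjecture until the recent proof of Vlassis and Thomas [7], and its efficiency was established by Ming et al. [8]. The theorem in [7] concerns independent variables with restricted means. It does not apply to Kaplan–Meier integrals, in which the weight of each observation depends on the others.

The censored-data counterpart of this method is well known. It represents the survival curve by a product of independent beta variables. It appears as the upper confidence distribution in the beta product procedure of Fay et al. [9] and as the upper fiducial curve of Cui and Hannig [10]. Up to one added survivor, it is also Lo's Bayesian bootstrap for censored data [11]. For a survival probability, coverage was proved in [9] without censoring and under progressive type II censoring. For general independent censoring, the evidence in [9, 10], and in the recent account [12], consists of limit theorems and simulations.

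Our first aim is to prove that the upper limits of this method have guaranteed coverage under arbitrary independent censoring. We do so for the RMST and for sums of weighted RMSTs over any number of groups. Our second aim is to derive finite-sample valid multiple contrast tests for the factorial setup of [3].

The proof starts from a single Poisson count, for which the method is exact, and produces the censored samples by a sequence of mean-preserving thinning steps. From [7] we take the idea of telescoping the $p$-value along a chain of outcomes, and the combination of an identity for exponential variables with a likelihood ratio inequality. The theorem of [7] itself is not used. The new difficulty is that each event changes the weights of all later events. We overcome it by minimizing a potential over the order in which the thinning steps are performed. This is possible because the steps commute, as in abelian sandpiles and networks [13, 14].

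Section 2 contains the setup, the resampling scheme and the main theorems. Multiple contrast tests and their asymptotic behaviour are the subject of Section 3. Section 4 discusses the results and what is left open. All proofs are given in the supplement.

## 2 Statistical Inference

### 2.1 Factorial Survival Setup

As in [3], a factorial design is written as a $k$-sample problem, $k\in\mathbb N$. Group $i$ has $n_i$ individuals with survival times $T_{ij}\sim S_i$ and censoring times $C_{ij}\sim G_i$. Here $S_i(t)=P(T_{i1}>t)$, and all these variables are independent. We observe
$$X_{ij}:=\min\{T_{ij},C_{ij}\},\qquad \delta_{ij}:=\mathbb 1\{T_{ij}\le C_{ij}\}.$$
Let $Y_i(t):=\sum_j\mathbb 1\{X_{ij}\ge t\}$ be the number at risk, and put $\Lambda_i:=-\log S_i$. For a prespecified $\tau\in(0,\infty)$, the RMSTs are
$$\mu_i:=\int_0^\tau S_i(t)\,\mathrm dt,\qquad \boldsymbol\mu:=(\mu_1,\dots,\mu_k)'.$$

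The finite-sample results require nothing else. In particular, $S_i$ and $G_i$ may have atoms, and $P(X_{i1}\ge\tau)$ may be zero. In Theorems 1 and 2, the censoring times may even have any joint distribution, provided that they are independent of the survival times. This includes fixed administrative censoring times.

### 2.2 Beta Product Resampling

Let $t_{i1}\le t_{i2}\le\dots$ be the observed event times of group $i$ in $[0,\tau]$, and let $r_{ij}$ be the number at risk at $t_{ij}$. If $d$ events are tied at $t$, they receive the numbers $Y_i(t),Y_i(t)-1,\dots,Y_i(t)-d+1$. Let $E_{ij}$ be standard exponential variables, independent of each other and of the data. We define
$$\Lambda_i^*(t):=\sum_{j:\,t_{ij}\le t}\frac{E_{ij}}{r_{ij}},\qquad S_i^*(t):=\exp\{-\Lambda_i^*(t)\}. \tag{1}$$
Conditional probability given the data is denoted by $P^*$.

Without ties, $\Lambda_i^*$ is the wild bootstrap version of the Nelson–Aalen estimator with the centered multipliers $E_{ij}-1$. The curve $S_i^*$ is a product of independent $\mathrm{Beta}(r_{ij},1)$ variables, and so it is the upper curve of [9, 10]. The scheme has no tuning parameter.

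### 2.3 Finite-Sample Validity

The first theorem concerns linear functionals of the cumulative hazards.

**Theorem 1.** *Let $\rho_1,\dots,\rho_k$ be finite measures on $[0,\tau]$ with $\lambda:=\sum_i\int\Lambda_i\,\mathrm d\rho_i<\infty$. Then, for all $n_1,\dots,n_k$ and all $\alpha\in(0,1)$,*
$$P\left(P^*\Big(\sum_{i=1}^k\int\Lambda_i^*\,\mathrm d\rho_i\le\lambda\Big)\le\alpha\right)\le\alpha .$$

The area under a survival curve is a convex functional of the cumulative hazard. This leads to our main result.

**Theorem 2.** *Let $\nu_1,\dots,\nu_k$ be finite measures on $[0,\tau]$, and put*
$$\theta:=\sum_{i=1}^k\int S_i\,\mathrm d\nu_i,\qquad \theta^*:=\sum_{i=1}^k\int S_i^*\,\mathrm d\nu_i .$$
*Then, for all $n_1,\dots,n_k$ and all $\alpha\in(0,1)$,*
$$P\big(P^*(\theta^*\ge\theta)\le\alpha\big)\le\alpha. \tag{2}$$
*In particular, the conditional $(1-\alpha)$-quantile $q^*_{1-\alpha}$ of $\theta^*$ satisfies $P(\theta\le q^*_{1-\alpha})\ge1-\alpha$.*

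**Example 1.**

- For $k=1$ and Lebesgue measure, $\theta$ is the RMST. Other measures give weighted RMSTs and mean survival times in a window.
- For $k=1$ and a point mass at $t$, the quantile is the upper beta product limit for $S_1(t)$ from [9].
- If the groups are covariate strata with given weights $\omega_i\ge0$, we can take the standardized RMST $\theta=\sum_i\omega_i\mu_i$. Censoring may depend on the stratum, and the strata may be arbitrarily small and numerous. No multiplicity adjustment over the strata is needed.
- For $k=1$ and uncensored data, (2) gives the theorem of [7] for independent, identically distributed bounded variables.

The next proposition shows that the bound is attained. It also shows that Theorem 2 cannot follow from the counting process martingale property alone, since that property is preserved by predictable censoring.

**Proposition 1.** *Let $k=1$ and $\alpha\in(0,1)$.*

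*(i) For $\theta=\mu_1$ and every $n_1$, there are distributions for which (2) holds with equality.*

*(ii) If individuals may be withdrawn on the basis of the events observed so far, (2) can fail.*

## 3 Multiple Tests

For vectors $\mathbf h_1,\dots,\mathbf h_L\in\mathbb R^k\setminus\{\mathbf 0\}$ and constants $c_1,\dots,c_L$, we consider
$$\mathcal H_{0,\ell}:\mathbf h_\ell'\boldsymbol\mu=c_\ell\quad\text{vs.}\quad\mathcal H_{1,\ell}:\mathbf h_\ell'\boldsymbol\mu\ne c_\ell,\qquad \ell\in\{1,\dots,L\}. \tag{3}$$
The $\mathbf h_\ell'$ may be the rows of a Dunnett-type, Tukey-type or Grand-mean-type matrix, or of the matrices for main and interaction effects in [3].

A lower limit for $\mathbf h'\boldsymbol\mu$ requires an upper resampling variable for each group with $h_i<0$ and a lower one for each group with $h_i>0$. Combining such variables is the melding idea of Fay et al. [15]. As the upper variable we take
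$$\mu_i^+:=\int_0^\tau S_i^*(t)\,\mathrm dt .$$

For the lower variable, fix $b_i\in\{1,\dots,n_i\}$. Without reference to the data, form $m_i:=\lfloor n_i/b_i\rfloor$ disjoint blocks of $b_i$ individuals from group $i$. Let $Z_{il}$ be the area over $[0,\tau]$ under the Kaplan–Meier curve of block $l$, where the curve is set to zero after the largest observation of the block. With further independent standard exponential variables $E'_{il}$, put
$$\mu_i^-:=\frac{\sum_{l=1}^{m_i}E'_{il}Z_{il}}{\sum_{l=0}^{m_i}E'_{il}} .$$
This is Gaffke's variable for the block estimates. If the design rules out censoring before $\tau$ in group $i$, one can take $b_i=1$, so that $Z_{il}=\min\{T_{il},\tau\}$. Finally, let
$$D^*(\mathbf h):=\sum_{i:\,h_i>0}h_i\mu_i^-+\sum_{i:\,h_i<0}h_i\mu_i^+,\qquad p(\mathbf h,c):=P^*\big(D^*(\mathbf h)\le c\big),$$
and let $Q(\mathbf h,\beta)$ denote the conditional $\beta$-quantile of $D^*(\mathbf h)$.

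**Theorem 3.** *For all sample sizes, all block sizes and all $\alpha\in(0,1)$, the following statements hold.*

*(i) If $\mathbf h'\boldsymbol\mu\le c$, then $P(p(\mathbf h,c)\le\alpha)\le\alpha$.*

*(ii) With $\beta:=\alpha/(2L)$, the intervals $CI_\ell:=[Q(\mathbf h_\ell,\beta),\,-Q(-\mathbf h_\ell,\beta)]$ satisfy*
$$P\big(\mathbf h_\ell'\boldsymbol\mu\in CI_\ell\text{ for all }\ell\in\{1,\dots,L\}\big)\ge1-\alpha .$$
*Hence, rejecting $\mathcal H_{0,\ell}$ if $c_\ell\notin CI_\ell$ controls the family-wise error rate in the strong sense.*

To compare these intervals with the asymptotic ones, let $n:=\sum_in_i$, and let $\widehat{\boldsymbol\mu}$ be the vector of Kaplan–Meier estimators of the RMSTs. Let $\widehat{\boldsymbol\Sigma}=\mathrm{diag}(\widehat\sigma_1^2,\dots,\widehat\sigma_k^2)$ be the Greenwood-type estimator of [2, 3], that is,
$$\widehat\sigma_i^2=n\sum_{j:\,t_{ij}<\tau}\frac{\big(\int_{t_{ij}}^\tau\widehat S_i(t)\,\mathrm dt\big)^2}{r_{ij}(r_{ij}-1)},\qquad 0/0:=0 .$$
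The sum over tied events telescopes to the usual Greenwood term. We write $z_{1-\beta}$ for the standard normal $(1-\beta)$-quantile.

**Theorem 4.** *Assume, as in [3], that $n_i/n\to\kappa_i>0$, $P(X_{i1}\ge\tau)>0$ and $P(T_{i1}<\tau)>0$ for all $i$. Let $b_i/\log n\to\infty$ and $b_i/\sqrt n\to0$, for example $b_i=\lceil n_i^{1/4}\rceil$. Then, for all $\mathbf h\neq\mathbf 0$ and $\beta\in(0,1)$,*
$$Q(\mathbf h,\beta)=\mathbf h'\widehat{\boldsymbol\mu}-z_{1-\beta}\sqrt{\mathbf h'\widehat{\boldsymbol\Sigma}\mathbf h/n}+o_P(n^{-1/2}).$$

For one contrast, the finite-sample guarantee therefore costs nothing to first order in comparison with the Wald interval. For several contrasts, the intervals are asymptotically equivalent to the Bonferroni-adjusted Wald intervals. If all $h_i\le0$, no blocks occur, and Theorem 4 describes the RMST bounds of Theorem 2.

**Adjusted p-values and stepwise extension.** By Theorem 3(i),
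$$p_\ell:=\min\{1,\,2p(\mathbf h_\ell,c_\ell),\,2p(-\mathbf h_\ell,-c_\ell)\}$$
is a valid $p$-value for $\mathcal H_{0,\ell}$. Its adjusted version is $\min\{1,Lp_\ell\}$. If only test decisions are required, Holm's procedure [16] can be applied to $p_1,\dots,p_L$.

**Non-inferiority and equivalence tests.** The margin $c$ in Theorem 3(i) is arbitrary, so non-inferiority hypotheses are covered. For the hypothesis $|\mathbf h'\boldsymbol\mu|\ge\epsilon$, a valid $p$-value is $\max\{p(\mathbf h,-\epsilon),p(-\mathbf h,-\epsilon)\}$.

**Finitely many resampling iterations.** Suppose that $N$ of $B$ independent draws of $D^*(\mathbf h)$ are at most $c$. Given the data, $N$ is binomial with success probability $p(\mathbf h,c)$. Under the hypothesis, this probability is stochastically at least uniform on $[0,1]$. Hence $N$ is stochastically at least uniform on $\{0,\dots,B\}$, and $(N+1)/(B+1)$ is a valid $p$-value for every $B$.

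## 4 Discussion

We have shown that beta product resampling gives upper confidence bounds for RMSTs, and for their nonnegative combinations, with guaranteed coverage under arbitrary independent censoring. The procedure is used exactly as it stands, with no correction term and no loss of level. The same theorem gives finite-sample valid inference for all contrasts in a factorial design, without exchangeability and without a positivity condition.

Two questions are not settled here. The first is whether the lower fiducial curve of [10] could replace the block variables $\mu_i^-$. Our proof is one-sided: both the convexity of the RMST and the growth of later weights after an event work in favour of upper survival bounds only. The blocks are asymptotically harmless. In small samples, however, they can make the contrast intervals markedly conservative, and the result depends on the chosen partition.

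The second question concerns multiplicity. We use a Bonferroni adjustment, whereas the groupwise bootstrap of [3] exploits the dependence between the contrasts asymptotically. We do not know whether a joint calibration of the variables $D^*(\mathbf h_\ell)$ retains the finite-sample guarantee. We have also not studied the small-sample power by simulation.

---

# Supplementary Materials

## A Proofs

### A.1 Proof of Theorem 1

We begin with two facts about sums of exponential variables. Related facts are used in the exponential transfer lemma of [7].

For a finite multiset $A$ of positive numbers, let $W_A:=\sum_{a\in A}aE_a$ with independent standard exponential variables $E_a$. We write $A+a$ for $A$ with one more entry $a$. For $A\neq\emptyset$, let $f_A$ be the density of $W_A$. It is positive and continuous on $(0,\infty)$. It is also log-concave, because convolutions of log-concave densities are log-concave [17]. For a fixed $\lambda>0$, put
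$$K(A):=P(W_A\le\lambda),$$
so that $K(\emptyset)=1$.

**Lemma 1.** *Let $0<a<c$ and $b>0$. The number*
$$\pi_{a,c}(A):=\frac{K(A)-K(A+a)}{K(A)-K(A+c)}$$
*is well defined and lies in $[0,1]$. Moreover,*
$$\pi_{a,c}(A+b)\,\big[K(A+c)-K(A+c+b)\big]=\frac ac\,\big[K(A+a)-K(A+a+b)\big], \tag{A.1}$$
$$\pi_{a,c}(A+b)\ge\pi_{a,c}(A). \tag{A.2}$$

**Proof of Lemma 1.** Conditioning on $W_A$ gives
$$K(A)-K(A+a)=\mathbb E\big[e^{-(\lambda-W_A)/a}\,\mathbb 1\{W_A\le\lambda\}\big]=a f_{A+a}(\lambda)>0 .$$
Since $K(A+c)\le K(A+a)$, it follows that
$$\pi_{a,c}(A)=\frac{a f_{A+a}(\lambda)}{c f_{A+c}(\lambda)}\in[0,1].$$
Both sides of (A.1) therefore equal $(a/c)\,b\,f_{A+a+b}(\lambda)$.

A comparison of Laplace transforms shows that $f_{A+c}=\frac ac f_{A+a}+(1-\frac ac)f_{A+a+c}$. By log-concavity of $f_{A+a}$, the ratio
$$\frac{f_{A+a+c}(t)}{f_{A+a}(t)}=\int_0^\infty\frac{e^{-s/c}}{c}\,\frac{f_{A+a}(t-s)}{f_{A+a}(t)}\,\mathrm ds$$
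is nondecreasing in $t>0$. Hence $\varrho:=f_{A+a}/f_{A+c}$ is nonincreasing, and
$$f_{A+a+b}(\lambda)=\int_0^\lambda\varrho(t)f_{A+c}(t)\,\frac{e^{-(\lambda-t)/b}}{b}\,\mathrm dt\ge\varrho(\lambda)f_{A+c+b}(\lambda).$$
This is (A.2). ∎

Next, we introduce the thinning procedure. The following objects are fixed until the end of Lemma 4:

- a level $\alpha\in(0,1)$ and numbers $M,\eta>0$;
- bounded measurable functions $w_i:[0,M]\to[\eta,\infty)$, with $\lambda:=\sum_i\int_0^Mw_i(v)\,\mathrm dv$;
- a number $\varepsilon$ with $0<\varepsilon<\eta/\max_in_i$;
- for each group $i$, *withdrawal times* $c_{i1}\le\dots\le c_{in_i}$ in $[0,\infty]$ and positive integers $J_{i1},\dots,J_{in_i}$.

A *site* is a pair $(i,v)$, where $i$ is a group and $v\in[0,M]$ is not one of its withdrawal times. A *point* $p$ is a site together with a *height* $\ell\in\{1,\dots,n_i+1\}$. Its *size* is
$$s(p):=\begin{cases}w_i(v)/\ell,&\ell\le n_i,\\ \varepsilon,&\ell=n_i+1.\end{cases}$$
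For $\ell\ge2$, let $p^\downarrow$ be the point with the same site and height $\ell-1$. Then $s(p^\downarrow)>s(p)$.

A *configuration* $x$ is a finite set of points with distinct sites. We write $x-p$ and $x+b$ for the removal of a point $p$ and the addition of a point $b$ at an unoccupied site. We put $x^p:=x-p+p^\downarrow$, and $|x|$ denotes the sum of the heights in $x$. The functions $K$ and $\pi_{a,c}$ are applied to a configuration through its multiset of sizes.

A configuration is *scanned* as follows. In group $i$, start a counter at $y=n_i$, and pass through the points and withdrawal times of that group in time order. Tied withdrawals are taken in the order of their indices.

- At $c_{il}$, replace $y$ by $\max\{y-1,1\}$ if $J_{il}\le y$. Otherwise, leave $y$ unchanged.
- At a point of height $\ell\le y$, replace $y$ by $\max\{y-1,1\}$.
- At a point of height $\ell>y$, leave $y$ unchanged and call the point *open*.

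An open point has height at least 2. A configuration without open points is called *final*.

A *step* at an open point $p$ replaces $x$ by $x^p$ with probability $q(p):=s(p)/s(p^\downarrow)$, and by $x-p$ otherwise. Different steps use independent randomness. The *thinning procedure* always makes a step at the first open point, where points are ordered by group and then by time. Each step reduces $|x|$, so a final configuration is reached. Let
$$V(x):=P(\text{the procedure started at }x\text{ ends in a configuration with }K\le\alpha).$$

**Lemma 2.** *Let $p$ be open in $x$.*

*(i) The point $p$ is open in $x+b$ for every added point $b$. It also remains open after a step at any other open point.*

*(ii) We have $V(x)=q(p)V(x^p)+(1-q(p))V(x-p)$.*

**Proof of Lemma 2.** Each operation in the scan is a nondecreasing map of $\{1,\dots,n_i\}$ into itself that lies below the identity. Adding a point inserts one more such map. Lowering the height of a point replaces its map by a pointwise smaller or equal one. Neither change can increase the counter at any other point. Deleting an open point does not change the counter at all. This proves (i).

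We prove (ii) by induction on $|x|$. If $p$ is the first open point, (ii) holds by definition. Otherwise, let $p_0$ be the first open point. After a step at $p_0$, the point $p$ is still open by (i). By the induction hypothesis, $V(x)$ is thus the expectation of $V$ after independent steps at $p_0$ and at $p$.

After a step at $p$, the point $p_0$ is still the first open point, because the scan up to $p_0$ is unaffected. Hence the right side of (ii) is the expectation of $V$ after the same two steps. Their probabilities $q(p_0)$ and $q(p)$ do not depend on their order, and (ii) follows. ∎

We now define the potential. For an open point $p$ of $x$, put
$$\pi(x,p):=\pi_{s(p),\,s(p^\downarrow)}(x-p).$$
By the definition in Lemma 1,
$$K(x)=\pi(x,p)K(x^p)+(1-\pi(x,p))K(x-p). \tag{A.3}$$
For final $x$, let $g(x):=\min\{K(x),\alpha\}$. For all other $x$, define by recursion on $|x|$
$$g(x):=\min_{p\text{ open in }x}\big\{\pi(x,p)\,g(x^p)+(1-\pi(x,p))\,g(x-p)\big\}. \tag{A.4}$$

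**Lemma 3.** *For every configuration $x$, we have $0\le g(x)\le\min\{K(x),\alpha\}$. For every point $b$, of any height, at a site unoccupied in $x$,*
$$g(x)-g(x+b)\ge V(x)\,\big[K(x)-K(x+b)\big]. \tag{A.5}$$

**Proof of Lemma 3.** The first claim follows by induction on $|x|$ from (A.3) and the concavity of $u\mapsto\min\{u,\alpha\}$.

We prove (A.5) by induction on $|x|$, simultaneously for all $b$. First, let $x$ be final; this includes $x=\emptyset$. The first claim and $K(x+b)\le K(x)$ give
$$g(x)-g(x+b)\ge\min\{K(x),\alpha\}-\min\{K(x+b),\alpha\}\ge\mathbb 1\{K(x)\le\alpha\}\,\big[K(x)-K(x+b)\big].$$
This is (A.5), since $V(x)=\mathbb 1\{K(x)\le\alpha\}$.

Now let $x$ not be final, and let $p$ attain the minimum in (A.4). By Lemma 2(i), $p$ is also open in $x+b$. Put
$$x_1:=x^p,\qquad x_0:=x-p,\qquad \pi:=\pi(x,p),\qquad \pi':=\pi(x+b,p).$$
Then $0\le\pi\le\pi'\le1$ by (A.2). For any function $u$ on configurations, we have the identity
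$$\begin{aligned}
&\big[\pi u(x_1)+(1-\pi)u(x_0)\big]-\big[\pi'u(x_1+b)+(1-\pi')u(x_0+b)\big]\\
&\quad=\underbrace{\pi'\big[u(x_1)-u(x_1+b)\big]}_{=:\,I_1(u)}+\underbrace{(1-\pi')\big[u(x_0)-u(x_0+b)\big]+(\pi'-\pi)\big[u(x_0)-u(x_0+p^\downarrow)\big]}_{=:\,I_0(u)} .
\end{aligned}$$

For $u=g$, the first bracket on the left equals $g(x)$, and the second is at least $g(x+b)$ by (A.4). The three differences on the right have nonnegative coefficients. Each is covered by the induction hypothesis, because $|x_0|,|x_1|<|x|$. Therefore,
$$g(x)-g(x+b)\ge I_1(g)+I_0(g)\ge V(x_1)I_1(K)+V(x_0)I_0(K).$$

For $u=K$, (A.3) shows that $I_1(K)+I_0(K)=K(x)-K(x+b)$. By (A.1),
$$I_1(K)=q(p)\,\big[K(x)-K(x+b)\big].$$
Consequently,
$$g(x)-g(x+b)\ge\big\{q(p)V(x_1)+(1-q(p))V(x_0)\big\}\big[K(x)-K(x+b)\big].$$
The expression in braces is $V(x)$ by Lemma 2(ii). ∎

**Lemma 4.** *Let the sites of group $i$ form a Poisson process on $[0,M]$ with intensity $w_i/\varepsilon$, independently for different groups. Give each of these sites the height $n_i+1$. Then the thinning procedure ends in a configuration with $K\le\alpha$ with probability at most $\alpha$.*

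**Proof of Lemma 4.** Draw an infinite sequence of independent sites with density $w_i(v)/\lambda$. Almost surely, they are distinct and avoid the withdrawal times. Let $x^{(m)}$ consist of the first $m$ of them, each with its maximal height. The initial configuration is distributed as $x^{(N)}$, where $N$ is an independent Poisson variable with mean $\lambda/\varepsilon$.

All points of $x^{(m)}$ have size $\varepsilon$, so
$$K(x^{(m)})=P(E_1+\dots+E_m\le\lambda/\varepsilon)=P(N\ge m).$$
Conditionally on the sequence of sites, the probability in question is therefore
$$\sum_{m=0}^\infty V(x^{(m)})\big[K(x^{(m)})-K(x^{(m+1)})\big]\le\sum_{m=0}^\infty\big[g(x^{(m)})-g(x^{(m+1)})\big]\le g(\emptyset)=\alpha,$$
where both inequalities follow from Lemma 3. ∎

**Proof of Theorem 1.** We condition on the censoring times throughout.

*Step 1: Exponential lifetimes.* We may write $T_{ij}=\inf\{t\ge0:\Lambda_i(t)\ge U_{ij}\}$ with independent standard exponential variables $U_{ij}$. Then $T_{ij}\le t$ if and only if $U_{ij}\le\Lambda_i(t)$.

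Put $c_{ij}:=\Lambda_i(\min\{C_{ij},\tau\})\in[0,\infty]$, and number the individuals so that $c_{i1}\le\dots\le c_{in_i}$. Individual $j$ has an observed event in $[0,\tau]$ if and only if $U_{ij}\le c_{ij}$. For such an individual, let
$$\widetilde r_{ij}:=\#\{l:U_{il}\ge U_{ij},\ c_{il}\ge U_{ij}\}.$$
If $T_{ij}=t\le\tau$, then $c_{il}\ge U_{ij}$ is equivalent to $C_{il}\ge t$. Thus $\widetilde r_{ij}$ counts the individuals at risk at $t$, except those with an event at $t$ and a smaller value of $U$. The numbers $\widetilde r_{ij}$ are therefore exactly the risk numbers in (1), including the convention for ties.

Define $w_i(v):=\rho_i(\{t:\Lambda_i(t)\ge v\})$. By Fubini's theorem, $\sum_i\int_0^\infty w_i(v)\,\mathrm dv=\lambda$. The conditional probability in Theorem 1 equals
$$K_0:=P^*\Big(\sum_{i,j:\,U_{ij}\le c_{ij}}\frac{w_i(U_{ij})}{\widetilde r_{ij}}\,E_{ij}\le\lambda\Big). \tag{A.6}$$

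*Step 2: Weights bounded away from zero.* We show that $P(K_0\le\alpha)\le\alpha$ holds for (A.6) whenever the $w_i$ are bounded, at least $\eta$ on $[0,M]$ and zero outside, and $\lambda=\sum_i\int w_i$.

The variables $U_{i1},\dots,U_{in_i}$ are exchangeable. Hence the law of $K_0$ is unchanged if the $c_{il}$ are assigned to the individuals by an independent uniform permutation. Reveal this permutation in time order. The time $c_{il}$ goes to one of the $n_i-l+1$ individuals not yet assigned, chosen uniformly. These include all individuals currently at risk.

It follows that the number $y$ at risk is a Markov process. Events occur at rate $y$, and each reduces $y$ by one. At $c_{il}$, it drops by one with probability $y/(n_i-l+1)$. We can realize these drops as the events $\{J_{il}\le y\}$, where the $J_{il}$ are independent and uniform on $\{1,\dots,n_i-l+1\}$.

Modify this process by replacing each new value $y$ by $\max\{y,1\}$. The two processes agree until the original one reaches zero, after which it has no events. The modification can only add terms to the sum in (A.6), so it can only decrease $K_0$. It therefore suffices to treat the modified process, conditionally on the $J_{il}$.

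Consider the thinning procedure of Lemma 4. It treats the points of each group in time order. If the counter at a site $(i,v)$ is $y$, the point is lowered until it is deleted or reaches height $y$. The product of the step probabilities telescopes, so the point is kept with probability $\varepsilon y/w_i(v)$. In that case, it has size $w_i(v)/y$, and the counter becomes $\max\{y-1,1\}$.

Since sites arrive at rate $w_i(v)/\varepsilon$, the kept points occur at rate $y$. This is the usual thinning construction [18] of the modified process. The sizes in the final configuration are thus distributed as the coefficients in the modified sum (A.6), and Lemma 4 proves the claim.

*Step 3: General weights.* For the weights of Step 1 and $\eta>0$, let $M:=\eta^{-1/2}$. Let $K_\eta$ be (A.6) computed with the weights $(w_i+\eta)\mathbb 1_{[0,M]}$ and with their total integral, which is at most $\lambda+k\sqrt\eta$, as the threshold.

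Once $M$ exceeds all $U_{ij}$, the new coefficients are at least as large as the old ones. Right-continuity of distribution functions gives $\limsup_{\eta\downarrow0}K_\eta\le K_0$. For $\alpha<\alpha'<1$, Fatou's lemma and Step 2 yield
$$P(K_0\le\alpha)\le\liminf_{\eta\downarrow0}P(K_\eta\le\alpha')\le\alpha'.$$
Letting $\alpha'\downarrow\alpha$ completes the proof. ∎

### A.2 Proof of Theorem 2

**Proof of Theorem 2.** Put $\mathrm d\rho_i:=S_i\,\mathrm d\nu_i$. Then $\lambda=\sum_i\int\Lambda_i\,\mathrm d\rho_i$ is finite, because $-u\log u\le1/e$ on $(0,1]$. Where $S_i(t)>0$, the inequality $e^u\ge1+u$ gives
$$S_i^*(t)-S_i(t)\ge S_i(t)\big(\Lambda_i(t)-\Lambda_i^*(t)\big).$$
Where $S_i(t)=0$, the left side is nonnegative and $\rho_i$ has no mass. Integration yields
$$\theta^*-\theta\ge\lambda-\sum_{i=1}^k\int\Lambda_i^*\,\mathrm d\rho_i .$$
Thus $P^*(\theta^*\ge\theta)$ is at least the conditional probability in Theorem 1, and (2) follows.

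Finally, $q^*_{1-\alpha}<\theta$ implies $P^*(\theta^*\ge\theta)\le P^*(\theta^*>q^*_{1-\alpha})\le\alpha$. By (2), this has probability at most $\alpha$. ∎

### A.3 Proof of Proposition 1

**Proof of Proposition 1.** We omit the group index.

(i) Take uncensored lifetimes equal to $\tau/2$ with probability $u:=\alpha^{1/n}$ and to $2\tau$ otherwise. With probability $\alpha$, all events occur at $\tau/2$. In that case, $S^*(\tau/2)\sim\mathrm{Beta}(1,n)$, and
$$P^*(\theta^*\ge\theta)=P^*\big(S^*(\tau/2)\ge1-u\big)=u^n=\alpha .$$
Together with (2), this gives equality.

(ii) Take standard exponential lifetimes, $\tau=1$ and $\theta=S(1)$. Put $\sigma^2:=e-1$ and $z:=z_{1-\alpha}$. Let $Z$ be standard normal, with density $\phi$, and let $E$ be an independent standard exponential variable. The function
$$u\mapsto P(z-u+Z+2uE\le0)$$
has the value $\alpha$ and the derivative $-\phi(z)$ at $u=0$. It is therefore smaller than $\alpha$ on some interval $(0,u_0]$.

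Fix $\gamma\in(0,u_0)$, and censor nobody before $t_n:=1-\gamma\sigma/\sqrt n$. Let $\widehat\Lambda$ be the Nelson–Aalen estimator. By its asymptotic normality,
$$\xi_n:=\sqrt n\,(\widehat\Lambda(t_n)-1)/\sigma\xrightarrow{d}\mathcal N(-\gamma,1).$$
By Lyapunov's theorem, the conditional law of $\sqrt n(\Lambda^*(t_n)-\widehat\Lambda(t_n))/\sigma$ converges in probability to that of $Z$.

At time $t_n$, put $u:=z-\xi_n$. If $u\in[\gamma,u_0]$, keep $\lfloor\sqrt n/(2u\sigma)\rfloor$ individuals at risk and withdraw the others. With probability tending to one, enough individuals are available. If $u\notin[\gamma,u_0]$, withdraw everybody.

In the limit, $P^*(\theta^*\ge\theta)<\alpha$ holds if $\xi_n>z$. It also holds if $u\in[\gamma,u_0]$ and a further event occurs by time 1, because that event adds $2uE$ on the standardized scale. Given $u$, such an event has limiting probability $1-e^{-\gamma/(2u)}$. Hence
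$$\liminf_{n\to\infty}P\big(P^*(\theta^*\ge\theta)\le\alpha\big)\ge P(Z>z+\gamma)+\int_\gamma^{u_0}\phi(z-u+\gamma)\big(1-e^{-\gamma/(2u)}\big)\,\mathrm du .$$
As $\gamma\downarrow0$, the first term is $\alpha-O(\gamma)$. The second is at least a positive constant times $\gamma\log(u_0/\gamma)$. The sum exceeds $\alpha$ for small $\gamma$. ∎

### A.4 Proof of Theorem 3

We use the Duhamel equation; see Section 3.2 of Gill [19]. Consider a sample from one group, with Kaplan–Meier estimator $\widehat S$, number at risk $Y$, event counting process $N$ and largest observation $X_{\max}$. Let $\mathrm dA:=-\mathrm dS/S_-$ be the hazard measure. Then $\mathcal M:=N-\int Y\,\mathrm dA$ is a centered martingale with predictable variation $\int Y(1-\Delta A)\,\mathrm dA$. Whenever $S(t)>0$,
$$\frac{\widehat S(t\wedge X_{\max})}{S(t\wedge X_{\max})}=1-\int_{[0,t]}\frac{\widehat S(s-)}{S(s)}\,\frac{\mathbb 1\{Y(s)>0\}}{Y(s)}\,\mathrm d\mathcal M(s). \tag{A.7}$$

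**Proof of Theorem 3.** The left side of (A.7) is nonnegative and has expectation one. Hence
$$\mathbb E\big[\widehat S(t)\,\mathbb 1\{X_{\max}>t\}\big]\le S(t).$$
This also holds if $S(t)=0$, since then $X_{\max}\le t$ almost surely. Integration over $t$ gives $\mathbb E[Z_{il}]\le\mu_i$.

Replace each group with $h_i>0$ by the uncensored sample of lifetimes $\tau-Z_{i1},\dots,\tau-Z_{im_i}$. These are independent and identically distributed in $[0,\tau]$, and their RMST is at least $\tau-\mu_i$. The successive values of the curve (1) for this sample are
$$\exp\Big\{-\sum_{l=1}^jE_{il}/(m_i-l+1)\Big\},\qquad j\in\{1,\dots,m_i\}.$$
By Rényi's representation of exponential order statistics, they are distributed as $m_i$ independent uniform variables in decreasing order. The $m_i$ jumps and the last value thus form a $\mathrm{Dirichlet}(1,\dots,1)$ vector. It follows that the area under the curve has the conditional law of $\tau-\mu_i^-$.

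Apply Theorem 2 to the new collection of groups, with $\nu_i$ equal to $|h_i|$ times Lebesgue measure. Put $H:=\tau\sum_{i:h_i>0}h_i$. Then $\theta^*$ has the conditional law of $H-D^*(\mathbf h)$, and $\theta\ge H-\mathbf h'\boldsymbol\mu$. If $\mathbf h'\boldsymbol\mu\le c$, we obtain
$$p(\mathbf h,c)=P^*(\theta^*\ge H-c)\ge P^*(\theta^*\ge\theta),$$
and (i) follows from (2).

The event $Q(\mathbf h,\beta)>\mathbf h'\boldsymbol\mu$ implies $p(\mathbf h,\mathbf h'\boldsymbol\mu)<\beta$. By (i), it has probability at most $\beta$. A union bound over the $2L$ vectors $\pm\mathbf h_\ell$ proves (ii). ∎

### A.5 Proof of Theorem 4

The assumptions of Theorem 4 are in force throughout this subsection. Let $y_i(s):=P(X_{i1}\ge s)$ and $R_i(s):=\int_s^\tau S_i(t)\,\mathrm dt$. We use the following fact from [2, 3]:
$$\widehat\sigma_i^2\xrightarrow{P}\sigma_i^2:=\frac1{\kappa_i}\int_{[0,\tau)}\frac{R_i^2}{(1-\Delta A_i)\,y_i}\,\mathrm dA_i>0 .$$
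Conditional convergence in distribution, in probability, is denoted by $\xrightarrow{d^*}$.

**Lemma 5.** *We have $\sqrt n(\mu_i^+-\widehat\mu_i)\xrightarrow{d^*}\mathcal N(0,\sigma_i^2)$.*

**Proof of Lemma 5.** With probability tending to one, $r_{ij}\ge n_iy_i(\tau)/2$ for all events before $\tau$. On this event, uniformly in $t<\tau$,
$$\log S_i^*(t)-\log\widehat S_i(t)=-\sum_{j:\,t_{ij}\le t}\frac{E_{ij}-1}{r_{ij}}+O(n^{-1}).$$
By Kolmogorov's maximal inequality, the sum is $O_P(n^{-1/2})$ uniformly in $t$. Exponentiating and integrating gives
$$\sqrt n(\mu_i^+-\widehat\mu_i)=-\sum_{j:\,t_{ij}<\tau}\frac{\sqrt n\int_{t_{ij}}^\tau\widehat S_i(t)\,\mathrm dt}{r_{ij}}\,(E_{ij}-1)+O_P(n^{-1/2}).$$
The coefficients are uniformly $O(n^{-1/2})$, and their squares sum to $(1+O(n^{-1}))\widehat\sigma_i^2$. Lyapunov's theorem gives the claim. ∎

**Lemma 6.** *We have $\sqrt n(\mu_i^--\widehat\mu_i)\xrightarrow{d^*}\mathcal N(0,\sigma_i^2)$.*

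**Proof of Lemma 6.** We drop the group index, except in $n_i$, and first consider a single block of size $b\to\infty$. Put
$$\Gamma:=-\int_{[0,\tau)}\frac RS\,\frac{\widehat S_-\mathbb 1\{Y>0\}}{Y}\,\mathrm d\mathcal M,\qquad \Gamma_0:=-\frac1b\int_{[0,\tau)}\frac RS\,\frac{S_-}{y}\,\mathrm d\mathcal M .$$
Here $R/S\le\tau$ and $A(\tau-)<\infty$. Both variables are centered. The variable $\Gamma_0$ is an average of $b$ independent, identically distributed, bounded variables with variance $\kappa\sigma^2$.

The martingale isometry gives
$$b\,\mathbb E(\Gamma-\Gamma_0)^2\le\tau^2\int_{[0,\tau)}\mathbb E\left[\Big(\frac{b\,\widehat S_-\mathbb 1\{Y>0\}}{Y}-\frac{S_-}{y}\Big)^2\frac Yb\right]\mathrm dA\to0 .$$
Indeed, the expression in square brackets tends to zero in probability for each $s<\tau$. It is bounded by a constant times $1+b\,\mathbb 1\{Y>0\}/Y$. The second moment of this bound is bounded uniformly in $b$ and $s$, because $Y(s)$ is binomial with success probability at least $y(\tau)>0$. Uniform integrability and dominated convergence therefore apply.

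By (A.7), the block estimate satisfies $Z-\mu=\Gamma$ on $\{Y(\tau)>0\}$. The complement has probability $(1-y(\tau))^b$, and $|\Gamma|\le\tau(b+A(\tau-))$ always holds. Consequently, $e:=Z-\mu-\Gamma_0$ satisfies
$$b\,\mathbb E[e^2]\to0,\qquad |\mathbb E[e]|=O\big(b\,(1-y(\tau))^b\big)=o(n^{-1/2}), \tag{A.8}$$
where the last equality uses $b/\log n\to\infty$.

Let $\overline Z$ be the mean of the $m$ independent block estimates. By (A.8), $\overline Z-\mu$ equals the linear term $\Gamma_0$ of the $mb$ individuals in the blocks, up to $o_P(n^{-1/2})$. Applying (A.8) with $b=n_i$ gives the same expansion for $\widehat\mu-\mu$, with all $n_i$ individuals. Since $mb/n_i\to1$, we conclude that
$$\overline Z-\widehat\mu=o_P(n^{-1/2}).$$

The variables $b\,\Gamma_0^2$ have bounded second moments. By (A.8), the variables $b(Z-\mu)^2$ are thus uniformly integrable, and their expectations tend to $\kappa\sigma^2$. As $m\to\infty$, it follows that
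$$\frac bm\sum_{l=1}^m(Z_l-\overline Z)^2\xrightarrow{P}\kappa\sigma^2,\qquad \frac bm\max_{l\le m}(Z_l-\overline Z)^2\xrightarrow{P}0. \tag{A.9}$$

Finally,
$$\sqrt n(\mu^--\overline Z)=\frac{m}{\sum_{l=0}^mE_l'}\left\{\frac{\sqrt n}{m}\sum_{l=1}^m(Z_l-\overline Z)(E_l'-1)-\frac{\sqrt n}{m}\,E_0'\,\overline Z\right\}.$$
The first factor tends to one. The last term vanishes because $b/\sqrt n\to0$. By (A.9) and Lindeberg's theorem, the remaining sum converges conditionally to $\mathcal N(0,\sigma^2)$. ∎

**Proof of Theorem 4.** Given the data, the resampling variables of different groups are independent. With $\boldsymbol\Sigma:=\mathrm{diag}(\sigma_1^2,\dots,\sigma_k^2)$, Lemmas 5 and 6 yield
$$\sqrt n\big(D^*(\mathbf h)-\mathbf h'\widehat{\boldsymbol\mu}\big)\xrightarrow{d^*}\mathcal N(0,\mathbf h'\boldsymbol\Sigma\mathbf h).$$
The limit has a continuous, strictly increasing distribution function, so the conditional quantiles converge in probability. The claim follows from $\widehat{\boldsymbol\Sigma}\xrightarrow{P}\boldsymbol\Sigma$. ∎
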